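\documentclass[a4paper,10pt]{article}
\usepackage{cite,amsmath,amsfonts,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem*{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\newcommand{\cC}{\mathcal C}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title{Instantons in the O(3) $\sigma$ model:\\ tau functions and exponential decay of spin correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that spin correlations in the rotation invariant instanton gas of the two-dimensional O(3) $\sigma$ model are nonnegative and decay exponentially, for every fugacity, without ultraviolet cutoff and uniformly in the volume. The proof represents the correlation functions as positive superpositions of two-component KP tau functions and uses the associated linear problem.
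\end{abstract}

\section{Introduction}

The aim of this paper is to show, by means of tau functions, that instantons give the spin field of the O(3) $\sigma$ model a finite correlation length. The model describes a unit vector $\sigma=(\sigma^1,\sigma^2,\sigma^3)$ with the action $\frac1{2f}\int|\nabla\sigma|^2$. We use the stereographic coordinate
\begin{equation}\label{stereo}
\omega=\frac{\sigma^1+i\sigma^2}{1+\sigma^3}=e^{V+i\theta},\qquad
\sigma^\pm:=\sigma^1\pm i\sigma^2=\frac{e^{\pm i\theta}}{\cosh V},\qquad \sigma^3=-\tanh V .
\end{equation}
The instantons of charge $q$ are the rational functions \cite{BP}
\begin{equation}\label{inst}
\omega(z)=c\prod_{i=1}^q\frac{z-a_i}{z-b_i}.
\end{equation}

Fateev, Frolov and Schwarz \cite{FFS} (see also \cite{BL}) found that the one-loop weight of (\ref{inst}) is that of a Coulomb gas of the points $a_i,b_i$, at the temperature where this gas is equivalent to a free massive Dirac field. This is the basis of the heuristic argument that instantons generate a mass \cite[\S6.1]{Pol}. Antonov and Orlov \cite{AO,AO2} showed that, with a cutoff, averages of products of powers of $\omega$ and $\bar\omega$ are ratios of tau functions of the two-component KP hierarchy (for lattice plasmas see \cite{LS}). They obtained bilinear equations for these averages, but no estimates of them.

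Much is known about the Coulomb gas itself. Its charge correlations were computed in the plane \cite{CJ} and on the sphere \cite{FJM}. The fermionic description of the corresponding sine-Gordon model was proved in \cite{BW}, and correlations of fractional charges were identified with Sato--Miwa--Jimbo tau functions in \cite{BMW}. These results do not give the spin correlation $\av{\sigma(x)\cdot\sigma(y)}$. The spin is a nonlocal function of the charges, and a cutoff on the charges singles out the third axis. Nor does the fermion mass control every correlation: Nguyen \cite{Ng} has argued that the currents of the self-dual model, which has the same instanton measure, have power law correlations. For the lattice O(3) model, exponential decay was recently proved by probabilistic methods \cite{OAI,DHY}. Those proofs concern a different measure.

Here we remove the cutoff from the tau function of \cite{AO}, restore the rotation symmetry by a local counterterm, and prove that
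\[
0\le\av{\sigma(x)\cdot\sigma(y)}\le C e^{-\kappa\sqrt K\,r},
\]
where $K$ is the fugacity, $r$ is the distance between $x$ and $y$, and $C,\kappa>0$ are absolute constants. Since $K$ only sets the unit of length, the problem has no small parameter.

\section{The instanton contribution and its regularization}

In the plane, the weight of \cite{FFS} in the sector of charge $q$ is
\begin{equation}\label{flat}
\frac{K^q}{(q!)^2}\Big|\det\Big(\frac1{a_i-b_j}\Big)\Big|^2\prod_{i=1}^q d^2a_i\,d^2b_i\;\frac{d^2c}{(1+|c|^2)^2}.
\end{equation}
Its integral diverges at both large and small distances.

\paragraph{Infrared regularization.}
Confining the zeros and poles to a box would break the rotation symmetry of the spins. We therefore work on a round sphere $S=\mathbb C\cup\{\infty\}$ of area $A$. Put
\[
g(z)=\frac1{1+|z|^2},\quad dm=\frac{d^2z}{\pi},\quad d\mu=g^2dm,\quad
k(a,b)=\frac1{(a-b)\sqrt{g(a)g(b)}},\quad \lambda=\pi KA .
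\]
Then $\mu$ is the normalized area and $d(a,b):=1/|k(a,b)|\in[0,1]$ is the chordal distance. A disc of chordal radius $\ell$ has measure $\ell^2$. We write $d=\sin\varrho$ with $0\le\varrho\le\pi/2$, so that the geodesic distance is $r=\varrho\sqrt{A/\pi}$. We take the spherical form of (\ref{flat}) to be
\begin{equation}\label{sphere}
\frac{\lambda^q}{(q!)^2}\,|\det k(a_i,b_j)|^2\prod_{i=1}^q d\mu(a_i)\,d\mu(b_i)\;\times\;e^{-2H}\frac{d^2c}{|c|^2},
\qquad H=\int\log\cosh V\,d\mu .
\end{equation}
At distances small compared with the radius, the first factor is the Coulomb weight in (\ref{flat}). The second factor becomes $4d^2c/(1+|c|^2)^2$ if the measure in $H$ is concentrated at infinity.

\paragraph{Ultraviolet regularization.}
Replace $k$ by $k_\epsilon=k\,1_{d>\epsilon}$. Let $E_\epsilon$ be the expectation over $q\ge0$, $a_i$, $b_i$ defined by the first factor of (\ref{sphere}), normalized to be a probability. Let $\EE_\epsilon=\int|c|^{-2}d^2c\,E_\epsilon$.

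This cutoff requires a counterterm, for the following reason. A close zero and pole on a slowly varying background $V$ form a lump of energy whose size is proportional to $d/\cosh V$. A rotation invariant cutoff should therefore also remove the pairs with $\epsilon<d<\epsilon\cosh V$. Close pairs have density $\lambda/d^2$, so their removal should produce the factor
\begin{equation}\label{counter}
e^{-2\lambda H}=\exp\Big(\pi K\int\log\big(1-(\sigma^3)^2\big)\,d^2x\Big),
\end{equation}
where $d^2x=A\,d\mu$. This reasoning serves only as motivation. We \emph{define}
\begin{equation}\label{def}
\av F_\epsilon=\frac{\EE_\epsilon[Fe^{-sH}]}{\EE_\epsilon[e^{-sH}]},\qquad s=2+2\lambda .
\end{equation}
We shall prove that the limit $\epsilon\to0$ is rotation invariant, and that no other local potential gives a different invariant limit (Remark~\ref{unique}).

\begin{Theorem}
Let $K,A>0$, and write $\sigma_x=\sigma(x)$.

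{\rm(a)} For every continuous function $F$ of finitely many spins, $\av F=\lim_{\epsilon\to0}\av F_\epsilon$ exists. The limit is invariant under rotations of $S$ and of the spins. It is expressed through tau functions by (\ref{mixture}).

{\rm(b)} There are absolute constants $C,\kappa>0$ such that $G(x,y)=\av{\sigma_x\cdot\sigma_y}$ satisfies
\begin{equation}\label{main}
0\le G(x,y)\le C\,e^{-\kappa\sqrt K\,r(x,y)},\qquad\qquad \int G(x,y)\,d^2x=\frac{A}{1+\pi KA}.
\end{equation}

{\rm(c)} For smooth functions $f_1,f_2$ on the unit sphere,
\begin{equation}\label{cov}
\big|\av{f_1(\sigma_x)f_2(\sigma_y)}-\av{f_1(\sigma_x)}\av{f_2(\sigma_y)}\big|\le\tfrac12\,\|\nabla f_1\|\,\|\nabla f_2\|\,G(x,y),
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm for the normalized area.
\end{Theorem}

By (\ref{cov}), the connected two-point functions of all smooth functions of the spin decay exponentially. The sum rule in (\ref{main}) shows that the order $\sqrt K$ of the decay rate cannot be improved. The proof gives $\kappa=7\cdot10^{-5}$, which we have not tried to optimize.

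As in \cite{FFS,AO}, anti-instantons are absent. We make no claim about the full $\sigma$ model, about the currents of \cite{Ng}, or about uniqueness of the limit $A\to\infty$.

\section{Tau functions}

In this section and in the appendices, constants may depend on $\lambda$ unless they are written explicitly.

\subsection{Two-component KP and the removal of the cutoff}

Take points $x_0,\dots,x_n\in S$ and numbers $\alpha_j=\frac12(n_j+iu_j)$, where $n_j\in\mathbb Z$, $u_j\in\mathbb R$ and $\sum\alpha_j=0$. They define a \emph{neutral character}
\begin{equation}\label{char}
\chi=\prod_{j}e^{iu_jV(x_j)+in_j\theta(x_j)}=\prod_{i=1}^q\frac{U(a_i)}{U(b_i)},\qquad
U(z)=\prod_j(z-x_j)^{\alpha_j}(\bar z-\bar x_j)^{-\bar\alpha_j}.
\end{equation}
A factor of $U$ with $x_j=\infty$ is omitted. The function $U$ is single valued and $|U|=1$. The product (\ref{char}) is the insertion $\Phi_q$ of \cite{AO}, with the two sets of KP times written in Miwa variables $(x_j,\alpha_j)$ and $(\bar x_j,\bar\alpha_j)$. Thus $E_\epsilon\chi$ is the normalized series of \cite{AO} in our regularization, and we call its limit the tau function.

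\begin{Lemma}\label{limit}
The moments $E_\epsilon|\omega(w)/\omega(x)|^{3/2}$ are bounded uniformly in $\epsilon,x,w$. As $\epsilon\to0$, the finite-dimensional distributions of $\omega/c$ converge to those of a stochastically continuous field. Its expectation $E$ is given by
\begin{equation}\label{tau}
E\chi=\tau(U):=\exp\Big(-\frac\lambda2\iint\frac{|U(a)-U(b)|^2}{d(a,b)^2}\,d\mu\,d\mu\Big)\,
\frac{\det_2(1+\lambda\,Uk\bar Uk^*)}{\det_2(1+\lambda\,kk^*)} .
\end{equation}
Here $k$ acts on $L^2(\mu)$, and $\det_2$ is the Carleman determinant.
\end{Lemma}

The proof is in Appendix~\ref{A}. We fix a measurable version of the limit field and put $\EE=\int|c|^{-2}d^2c\,E$. Like $\EE_\epsilon$, it is invariant under rotations of $S$ and under $\omega\to1/\omega$.

\paragraph{The factor $e^{-sH}$.}
Let $z_1,\dots,z_N$ be independent points with law $\mu$, and let $H_N=\frac1N\sum\log\cosh V(z_j)$. We claim that
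\begin{equation}\label{riemann}
\int\big|e^{-sH_N}-e^{-sH}\big|\,\frac{d^2c}{|c|^2}\longrightarrow0\qquad(N\to\infty)
\end{equation}
in $L^p$ over the field and the $z_j$, for all $p<\infty$, uniformly in $\epsilon\ge0$.

Put $v=\log|c|$. By Lemma~\ref{limit}, $V(z)-v$ has a uniformly bounded second moment. By Jensen's inequality, $e^{-sH}$ and $e^{-sH_N}$ are at most $\cosh^{-s}(v+\xi)$, where $\xi$ is the corresponding mean of $V-v$. Hence the integral in (\ref{riemann}) is bounded by a constant, and the mean contribution of $|v|>L$ is uniformly small for large $L$. For $|v|\le L$ we use that $H_N-H$ has mean square $O(1/N)$. This proves the claim.

For fixed $z_j$, the integral of $Fe^{-sH_N}$ over $c$ is a bounded continuous function of finitely many values of $\omega/c$. So (\ref{riemann}) and Lemma~\ref{limit} show that $\av F_\epsilon\to\av F=\EE[Fe^{-sH}]/\EE[e^{-sH}]$.

Now insert the Fourier integral
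\begin{equation}\label{sech}
\cosh^{-t}V=\int_{\mathbb R}e^{iuV}p_t(u)\,du,\qquad
p_t(u)=\frac{2^{t-2}}{\pi\Gamma(t)}\Big|\Gamma\Big(\frac{t+iu}2\Big)\Big|^2>0 ,
\end{equation}
and integrate over $c$. For $F=\prod_le^{iu_l'V(y_l)+in_l\theta(y_l)}$ we get $\av F=0$ unless $\sum n_l=0$, and in that case
\begin{equation}\label{mixture}
\av F=\frac{\Xi(F)}{\Xi(1)},\qquad
\Xi(F)=\lim_{N\to\infty}\int\tau(U)\;\delta\Big(\sum_ju_j+\sum_lu_l'\Big)\prod_{j=1}^Np_{s/N}(u_j)\,du_j\,d\mu(z_j).
\end{equation}
Here $U$ corresponds to the neutral character $F\prod_je^{iu_jV(z_j)}$.

\subsection{The Baker--Akhiezer function}

Let $\cC f(z)=\int f(z')(z-z')^{-1}dm(z')$, and let $\bar\cC$ have the conjugate kernel. Thus $\bar\partial\,\cC=\partial\,\bar\cC=1$.

\begin{Lemma}\label{vekua}
Let $Q$ be measurable with $|Q|\le\sqrt\lambda\,g$. Then $1-\cC Q\bar\cC\bar Q$ is invertible on the continuous functions on $S$. Hence the system
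\begin{equation}\label{linear}
\psi_1=1+\cC(Q\psi_2),\qquad\psi_2=\bar\cC(\bar Q\psi_1)
\end{equation}
has a unique continuous solution. The function $\Delta=|\psi_1|^2-|\psi_2|^2$ is positive, and
\begin{equation}\label{submean}
\Delta(0)\le\frac3{\ell^2}\int_{|z|\le\ell}\Delta\,dm\qquad\text{for }\ 0<\ell\le\frac1{400\sqrt\lambda}.
\end{equation}
\end{Lemma}

The system (\ref{linear}) is the linear problem of the defocusing Davey--Stewartson II equation. Its unique solvability is a standard consequence of the similarity principle of Bers and Vekua \cite{Vek}. See \cite{Per} for this use of the principle and for the related renormalized determinants. What matters for us is that (\ref{submean}) holds with the same constants for all phases of $Q$.

\begin{Lemma}\label{sato}
Let $\chi$ be a neutral character with $x_0=\infty$, and let $Q=\sqrt\lambda\,gU$. Then $\tau=\tau(U)>0$, and
\begin{gather}
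E\Big[\chi\,\frac{\omega(\infty)}{\omega(x)}\Big]=\tau\,\psi_1(x),\qquad
E\big[\chi\,e^{2i\theta(\infty)-2i\theta(x)}\big]=\tau\,\Delta(x),\label{BA}\\
\partial_\zeta\tau=-\alpha_0\,\tau\int Q\psi_2\,dm .\label{dtau}
\end{gather}
Formula (\ref{dtau}) gives the distributional derivative of $\tau$ in $x_0$. It is written after a rotation taking the point in question to $\infty$, in the coordinate $\zeta=1/x_0$.
\end{Lemma}

These are versions of Sato's formula for the Baker--Akhiezer function \cite{JM}. Both lemmas are proved in Appendix~\ref{B}.

\subsection{Ward identities}

Write $w=x_0$, $\omega_j=\omega(x_j)$, $\partial_j=\partial/\partial\omega_j$ and $\Omega(x)=-2\,\partial_w\log d(x,w)$. Note that $\int\Omega\,d\mu=0$.

\begin{Proposition}\label{ward}
Let $F$ be a smooth function of the values of $(V,\theta)$ at $x_0,\dots,x_n$, bounded together with its derivatives. Then
\begin{gather}
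\sum_{j\ge0}\av{\partial_j(\omega_0F)}=\frac s2\int\av{\omega_0F\sigma_x^-}\,d\mu(x),\label{W1}\\
\partial_w\av F+\sum_{j\ge1}\Omega(x_j)\av{(\omega_j-\omega_0)\partial_jF}
=\frac s2\int\Omega(x)\,\av{(\omega(x)-\omega_0)F\sigma_x^-}\,d\mu(x).\label{W2}
\end{gather}
The second identity holds in the sense of distributions in $w$.
\end{Proposition}

\begin{proof}
We begin with a neutral character and rotate $w$ to $\infty$. In the coordinate $\zeta$ we then have $\Omega(x)=x$. Let $\nu=\sum_{j\ge1}\alpha_j\delta_{x_j}-\mu$, a measure of total mass $-1-\alpha_0$. Since $\int(z-x)^{-1}d\mu(x)=\bar zg=-\partial\log g$, the system (\ref{linear}) gives
\[
\partial(Q\psi_2)=Q\psi_2\int\frac{d\nu(x)}{z-x}+\lambda g^2\psi_1,\qquad
\int\frac{Q\psi_2(z)}{z-x}\,dm(z)=1-\psi_1(x).
\]
The function $Q\psi_2$ is bounded, belongs to $W^{1,1}_{\rm loc}$, and is $O(|z|^{-3}\log|z|)$ at infinity. Therefore $\int\partial(Q\psi_2)\,dm=\int\partial(zQ\psi_2)\,dm=0$. With $\frac z{z-x}=1+\frac x{z-x}$ and $\int x\,d\mu=0$, these two equations become
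\begin{gather*}
1+\alpha_0+\sum_{j\ge1}\alpha_j\psi_1(x_j)=(1+\lambda)\int\psi_1\,d\mu,\\
-\alpha_0\int Q\psi_2\,dm+\sum_{j\ge1}\alpha_jx_j\big(1-\psi_1(x_j)\big)=(1+\lambda)\int x\,\big(1-\psi_1(x)\big)\,d\mu(x).
\end{gather*}
Multiply them by $\tau$. Using Lemma~\ref{sato}, $\omega_j\partial_j\chi=\alpha_j\chi$ and $1+\lambda=s/2$, we obtain
\begin{equation}\label{Wchar}
\begin{gathered}
\sum_{j\ge0}E\,\partial_j(\omega_0\chi)=\frac s2\int E\Big[\chi\frac{\omega_0}{\omega(x)}\Big]d\mu(x),\\
\partial_wE\chi+\sum_{j\ge1}\Omega(x_j)E[(\omega_j-\omega_0)\partial_j\chi]=\frac s2\int\Omega(x)\,E\Big[\chi\frac{\omega(x)-\omega_0}{\omega(x)}\Big]d\mu(x).
\end{gathered}
\end{equation}
All operations here commute with multiplication of $\omega$ by a constant. The integral over $c$ of a Schwartz function of the $(V(x_j),\theta(x_j))$ is a rapidly convergent superposition of neutral characters. So (\ref{Wchar}) also holds with $\EE$ in place of $E$ and a Schwartz function in place of $\chi$.

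Suppose first that $F$ has compact support. Apply (\ref{Wchar}) to $Fe^{-sH_N}$ and average over the $z_j$. The operator $\omega\partial_\omega$ at $z_j$ multiplies $e^{-sH_N}$ by $-\frac s{2N}\tanh V(z_j)$. The $N$ resulting terms are equal by symmetry, and we move them to the right side. The ratios $\omega_0/\omega(x)$ are bounded in $L^{3/2}$ and $\Omega\in L^{3/2}(\mu)$. Hence (\ref{riemann}) and H\"older's inequality allow us to let $N\to\infty$. On the right side, $1/\omega(x)$ is then replaced by
\[
\frac{1+\tanh V(x)}{\omega(x)}=\sigma^-_x .
\]
This gives (\ref{W1}) and (\ref{W2}). The restriction on the support is removed by dominated convergence.
\end{proof}

\section{Correlation functions}

From now on, constants in estimates are absolute.

\subsection{Symmetry and sum rules}

Let $P$ be a polynomial in the spins at $x_1,\dots,x_n$, and let $M=\int\sigma\,d\mu$. Take $F=P\,h(V(w)+L)/\omega_0$ in (\ref{W1}), where $h$ is a smooth step from $0$ to $1$, and let $L\to\infty$.

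The term containing $h'$ disappears because $\av{|\omega_0|^{-1}}<\infty$. Indeed, with $\bar V=\int V\,d\mu$ we have $|\omega_0|^{-1}\le e^{-\bar V}\int|\omega(x)/\omega_0|\,d\mu(x)$ and $e^{-sH}\le\cosh^{-s}\bar V$, and $s>1$. We obtain the first of the identities
\begin{equation}\label{shift}
\sum_j\av{\partial_jP}=\frac s2\av{PM^-},\qquad
-\sum_j\av{\bar\omega_j^2\,\bar\partial_jP}=\frac s2\av{PM^-}.
\end{equation}
The second follows from it by $\omega\to1/\omega$ and complex conjugation.

The vector field $\partial+\bar\omega^2\bar\partial$ sends $(\sigma^+,\sigma^3,\sigma^-)$ to $(2\sigma^3,-\sigma^-,0)$. Together with its conjugate it generates the complexification of $so(3)$. So the difference of the identities (\ref{shift}) shows that $\av\cdot$ is SO(3) invariant, which completes the proof of (a).

Let $\nabla^a$ be the vector field with $\nabla^a\sigma^b=\delta^{ab}-\sigma^a\sigma^b$. Then $\partial-\bar\omega^2\bar\partial=\nabla^1-i\nabla^2$. The sum of the identities (\ref{shift}), together with the invariance, gives
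\begin{equation}\label{boost}
s\,\av{M^aP}=\sum_j\av{\nabla_j^aP},\qquad a=1,2,3.
\end{equation}

\begin{Remark}\label{unique}
Let $u$ be an integrable function on the unit sphere. Suppose that reweighting $\av\cdot$ by $\exp(-\int u(\sigma)d\mu)$ gives an SO(3) invariant probability measure. Then $\int u(\sigma)d\mu=\int u(R\sigma)d\mu$ almost surely, for each rotation $R$. Averaging over $R$ shows that the weight is almost surely constant, so the measure has not changed. On the other hand $H$ is not constant, since it tends to infinity with $|c|$. Thus the limit without the counterterm (\ref{counter}) is not rotation invariant.
\end{Remark}

Let $P_l$ be the Legendre polynomials, and define
\[
G_l(x,y)=\av{P_l(\sigma_x\cdot\sigma_y)},\qquad
Y(w;x,y)=\av{(\sigma_w\cdot\sigma_x)(\sigma_w\cdot\sigma_y)}-\tfrac13G(x,y).
\]
These functions are continuous by Lemma~\ref{limit}, and $G_1=G$. Denote the mean of a function $f$ over the unit sphere by $[f]$. If $f_l$ is a spherical harmonic of degree $l$, invariance gives
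\begin{gather}
\av{f(\sigma_x)f_l(\sigma_y)}=G_l(x,y)\,[ff_l],\label{FH}\\
\av{\sigma_w^a\sigma_w^b\sigma_x^i\sigma_y^j}=\Big(\frac{G(x,y)}9-\frac Y{15}\Big)\delta^{ab}\delta^{ij}+\frac Y{10}\big(\delta^{ai}\delta^{bj}+\delta^{aj}\delta^{bi}\big).\label{tensor}
\end{gather}
Apply (\ref{boost}) to $P=\sigma_y^a$ and to $P=(\sigma_w^a\sigma_w^b-\frac13\delta^{ab})\sigma_y^b$, and sum over the indices. This gives
\begin{equation}\label{sumrules}
s\int G(x,y)\,d\mu(x)=2,\qquad s\int Y(w;x,y)\,d\mu(x)=2G(w,y)-\tfrac23G_2(w,y).
\end{equation}
The first equation is the sum rule in (\ref{main}).

\subsection{Inequalities}

\paragraph{Positivity.}
By (\ref{stereo}) and (\ref{sech}), a product of factors $\sigma^+$ and $\sigma^-$ is a positive superposition of characters. Since $\tau>0$, formula (\ref{mixture}) shows that
\begin{equation}\label{griffiths}
\av{\sigma^+_{x_1}\cdots\sigma^+_{x_n}\,\sigma^-_{y_1}\cdots\sigma^-_{y_n}}\ge0 .
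\end{equation}
The function $(\sigma^-)^l$ is a harmonic of degree $l$, so $G_l\ge0$ by (\ref{FH}).

Next take $P=(\sigma_x^+)^{l+1}(\sigma_y^-)^l$ in the first identity (\ref{shift}). The right side is nonnegative by (\ref{griffiths}). Since $\partial\sigma^+=\frac12(1+\sigma^3)^2$ and $\partial\sigma^-=-\frac12(\sigma^-)^2$, we get
\[
(l+1)\av{(1+\sigma^3_x)^2(\sigma_x^+)^l(\sigma_y^-)^l}\ge l\,\av{(\sigma_x^+)^{l+1}(\sigma_y^-)^{l+1}}.
\]
By (\ref{FH}) and $[(\sigma^3)^2|\sigma^+|^{2l}]=[|\sigma^+|^{2l}]/(2l+3)$, this reads $(l+2)G_l\ge l\,G_{l+1}$. Therefore
\begin{equation}\label{Gl}
0\le G_l\le\tfrac12\,l(l+1)\,G,\qquad l\ge1 .
\end{equation}
Expanding $f_1$ and $f_2$ in harmonics and using the Cauchy--Schwarz inequality, we obtain (c).

\paragraph{A mean value inequality.}
The function $e^{-2i\theta}$ has no harmonics of degree $l<2$, and its component of degree $2$ is $\frac54(\sigma^-)^2$. Harmonics of degree $l>2$ do not couple invariantly to two vectors. So (\ref{tensor}) gives
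\begin{equation}\label{Ychar}
Y(w;x,y)=\av{e^{-2i\theta(w)}\sigma^+_x\sigma^+_y}.
\end{equation}
By (\ref{mixture}) and (\ref{BA}), the right side is a limit of positive superpositions of functions $\Delta(w)$. The weights and the potentials $Q$ do not depend on $w$, and the limit is uniform in $w$ by (\ref{riemann}). Any given point can be rotated to $0$. Hence $0\le Y\le1$, and (\ref{submean}) implies
\begin{equation}\label{Ymean}
Y(w;x,y)\le\frac4{\ell^2}\int_{d(w',w)\le\ell}Y(w';x,y)\,d\mu(w'),\qquad\ell=\frac1{400\sqrt s}.
\end{equation}

\subsection{Exponential decay}

We shall bound the total correlation beyond a given distance by the correlation near that distance. In this respect the argument resembles the use of the Simon--Lieb inequality for lattice ferromagnets \cite{SL}.

\paragraph{An equation for $G$.}
Apply (\ref{W2}) to $F=f(\sigma_w)\sigma_y^3$, where $f=\sigma^3(1+\sigma^3)$. We have
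\[
\omega f=\sigma^+\sigma^3,\qquad\omega\sigma^-=1-\sigma^3,\qquad\partial\sigma^3=-\tfrac12\sigma^-(1+\sigma^3).
\]
From (\ref{FH}) and (\ref{tensor}) we find $\av F=\frac13G(w,y)$ and
\begin{align*}
\av{(\omega_1-\omega_0)\partial_1F}
&=-\tfrac12\av{f(\sigma_w)(1-(\sigma_y^3)^2)}+\tfrac12\av{\sigma^+_w\sigma^3_w\sigma^-_y(1+\sigma^3_y)}\\
&=-\tfrac12\big(\tfrac29-\tfrac4{45}G_2\big)+\tfrac1{15}G_2=-\tfrac19\big(1-G_2(w,y)\big),\\[2pt]
\av{(\omega(x)-\omega_0)F\sigma^-_x}
&=\av F-\av{f(\sigma_w)\sigma^3_x\sigma^3_y}-\av{\sigma^+_w\sigma^3_w\sigma^-_x\sigma^3_y}\\
&=\av F-\big(\tfrac19G(x,y)+\tfrac2{15}Y\big)-\tfrac15Y .
\end{align*}
The term $\av F$ in the last line drops out of (\ref{W2}) because $\int\Omega\,d\mu=0$. All the correlation functions are real, so (\ref{W2}) becomes
\begin{equation}\label{grad}
\nabla_wG(w,y)=-\tfrac23\big(1-G_2(w,y)\big)\nabla_w\log d(y,w)
+s\int\big(Y(w;x,y)+\tfrac13G(x,y)\big)\nabla_w\log d(x,w)\,d\mu(x).
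\end{equation}

Fix $y$. Regard $G$ and $G_2$ as functions of $\varrho=\varrho(w,y)$, for which $d\mu=\sin2\varrho\,d\varrho$, and put
\[
T(\varrho)=\int_{\varrho(x,y)>\varrho}G(x,y)\,d\mu(x).
\]
Average $\log d(x,w)$ over the circle $\varrho(x,y)=\varrho'$. Up to a term independent of $w$, the result is $\log\sin\varrho$ if $\varrho'<\varrho$ and $\log\cos\varrho$ if $\varrho'>\varrho$. With (\ref{sumrules}) this gives
\[
\int G(x,y)\,\partial_\varrho\log d(x,w)\,d\mu(x)=\Big(\frac2s-T\Big)\cot\varrho-T\tan\varrho .
\]
In the radial component of (\ref{grad}) the terms $\pm\frac23\cot\varrho$ cancel, and we are left with
\begin{equation}\label{radial}
\frac{2s}{3}\,\frac{T(\varrho)}{\sin2\varrho}=-G'(\varrho)+\tfrac23G_2(\varrho)\cot\varrho+I(\varrho),\qquad
|I|\le s\int\frac{Y(w;x,y)}{d(x,w)}\,d\mu(x).
\end{equation}
In particular, $G$ is locally Lipschitz on $(0,\pi/2)$.

\paragraph{An exponential moment.}
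Let $\eta=\sqrt s/20000$ and $B=\int\cosh(\eta\varrho)\,G\,d\mu$, which is finite. Multiply (\ref{radial}) by $\sinh\eta\varrho$ and integrate against $d\mu(w)$. By Fubini's theorem and (\ref{sumrules}), the left side equals $\frac{2s}{3\eta}\big(B-\frac2s\big)$.

On the right side we use $2\cot2\varrho\le\cot\varrho\le1/\varrho$ and $\sinh\eta\varrho\le\eta\varrho\cosh\eta\varrho$. The first term, after integration by parts, is
\[
\int G\,\big(\eta\cosh\eta\varrho+2\cot2\varrho\,\sinh\eta\varrho\big)\,d\mu\le2\eta B .
\]
The second term is at most $2\eta B$, since $G_2\le3G$.

In the third term we insert (\ref{Ymean}) and integrate first over $w$. For $d(w,w')\le\ell$ we have $\sinh\eta\varrho(w,y)\le e^{2\eta\ell}\cosh\eta\varrho(w',y)$. The integral of $1/d(x,\cdot)$ over any disc of radius $\ell$ is at most $2\ell$. So the third term is at most
\[
\frac{8e^{2\eta\ell}}{\ell}\int\cosh\eta\varrho(w',y)\Big(s\int Y(w';x,y)\,d\mu(x)\Big)d\mu(w')\le\frac{16e^{2\eta\ell}}\ell\,B ,
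\]
where we used (\ref{sumrules}) and $G_2\ge0$.

The three terms add up to at most $6500\sqrt s\,B$, whereas $\frac{2s}{3\eta}>13000\sqrt s$. Hence $B-\frac2s\le\frac12B$, that is,
\begin{equation}\label{moment}
\int\cosh(\eta\varrho)\,G\,d\mu\le\frac4s .
\end{equation}

\paragraph{The pointwise bound.}
Split the integral bounding $I$ at $d(x,w)=s^{-1/2}$. Since $Y\le1$ and $s\int Y\,d\mu(x)\le2$, we get $|I|\le4\sqrt s$. Also $T\le\min(2/s,\cos^2\varrho)$. So (\ref{radial}) gives $|G'|\le C_1\sqrt s$ for $\varrho\ge s^{-1/2}$, with an absolute constant $C_1\ge1$.

Suppose that $G(w,y)=\gamma$ and $\varrho\ge2s^{-1/2}$. Then $G\ge\gamma/2$ on the disc about $w$ of $\varrho$-radius $\gamma/(2C_1\sqrt s)$. By (\ref{moment}), $\gamma^3e^{\eta\varrho}$ is bounded by an absolute constant. For $\varrho<2s^{-1/2}$ this is trivially true. Thus $G\le Ce^{-\eta\varrho/3}$. Finally, $\sqrt s\,\varrho\ge\sqrt{2\lambda}\,\varrho=\sqrt2\,\pi\sqrt K\,r$. This proves (b) and completes the proof of the Theorem.\qed

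\appendix

\section{Appendix. Useful estimates and the proof of Lemma~\ref{limit}}\label{A}

We use the Schatten classes $\mathcal S_p$. Recall that $\det(1+X)=e^{{\rm tr}X}\det_2(1+X)$ on $\mathcal S_1$, and that $\det_2(1+X)$ is continuous on $\mathcal S_2$ and bounded on bounded sets \cite{Sim}. We have
\begin{equation}\label{conv}
\int\frac{d\mu(z)}{d(a,z)\,d(z,b)}\le C\big(1+|\log d(a,b)|\big),
\end{equation}
and the right side is square integrable. So kernels dominated by $1/d$ form a bounded subset of $\mathcal S_4$. By dominated convergence, their convergence almost everywhere implies convergence in $\mathcal S_4$. In particular $k_\epsilon\to k$ in $\mathcal S_4$.

For the cross-ratio $\rho=\frac{(a-w)(b-x)}{(a-x)(b-w)}$ we have $|\rho-1|=\frac{d(a,b)\,d(x,w)}{d(a,x)\,d(b,w)}$. Hence
\begin{equation}\label{cross}
\iint\frac{|\rho-1|^{3/2}}{d(a,b)^2}\,d\mu(a)\,d\mu(b)\le C\,d(x,w)^{3/2},
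\end{equation}
because the integral of $d(a,b)^{-1/2}d(b,w)^{-3/2}$ over $b$ is $O(1+|\log d(a,w)|)$.

Let $0\le t\le3/2$, and put $R(z)=(d(z,w)/d(z,x))^t$, $W=UR$ and $X_\epsilon=R^{1/2}k_\epsilon R^{-1/2}$. Then
\[
\Big|\frac{(W(a)-W(b))^2}{W(a)W(b)}\Big|=\big(|\rho|^t+|\rho|^{-t}-2\big)+|U(a)-U(b)|^2 .
\]
The first term is symmetric in $a,b$, and it is at most $C|\rho-1|^{3/2}$ where $|\rho|\ge1$. For a character with two points $w,x$, the ratio $U(a)/U(b)$ is a unitary character of $\rho$, so the second term is also at most a multiple of $|\rho-1|^{3/2}$. A general $U$ is a product of such factors. By (\ref{cross}), both terms are integrable against $d^{-2}d\mu\,d\mu$.

The first term also dominates $(|\rho|^{t/2}-1)^2$. So $X_\epsilon-k_\epsilon$ converges in $\mathcal S_2$, with a norm bounded uniformly in $\epsilon,x,w$.

The Cauchy--Binet formula and the Fredholm expansion now give
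\begin{align}
E_\epsilon\Big[\chi\,\Big|\frac{\omega(w)}{\omega(x)}\Big|^t\Big]
&=\frac{\det(1+\lambda UX_\epsilon\bar UX_\epsilon^*)}{\det(1+\lambda k_\epsilon k_\epsilon^*)}\notag\\
&=\exp\Big(\frac\lambda2\iint_{d>\epsilon}\frac{(W(a)-W(b))^2}{W(a)W(b)\,d(a,b)^2}\,d\mu\,d\mu\Big)
\frac{\det_2(1+\lambda UX_\epsilon\bar UX_\epsilon^*)}{\det_2(1+\lambda k_\epsilon k_\epsilon^*)}.\label{general}
\end{align}
In the second line the difference of the traces has been symmetrized in $a,b$. The last denominator is at least $\exp(-\frac12\lambda^2\|k_\epsilon\|_4^4)$. Hence (\ref{general}) converges as $\epsilon\to0$, and the limit is real analytic in $\lambda\ge0$.

The case $U=1$, $t=3/2$ gives the moment bound, and with it the tightness of the ratios in $\mathbb C\setminus\{0\}$. The case $t=0$ gives the convergence of their joint characteristic functions to (\ref{tau}). For a two-point character, (\ref{cross}) and the convergence in $\mathcal S_4$ show that $\tau(U)\to1$ as $x\to w$. This is stochastic continuity.\qed

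By uniform integrability, the limit of (\ref{general}) for $t=1$ is the corresponding expectation $E$.

\section{Appendix. The linear problem}\label{B}

\paragraph{Proof of Lemma~\ref{vekua}.}
Let $\Psi$ be continuous on $S$ and satisfy $\bar\partial\Psi=Q\bar\Psi$. Put $\beta=\cC(Q\bar\Psi/\Psi)$, the quotient being $0$ where $\Psi=0$. Then $\beta$ is continuous and vanishes at infinity, and $\Psi e^{-\beta}$ is entire and bounded. Thus
\begin{equation}\label{similar}
\Psi=\Psi(\infty)\,e^{\beta}.
\end{equation}
If $\bar\partial\psi_1=Q\psi_2$ and $\partial\psi_2=\bar Q\psi_1$, then $\Psi=\gamma\psi_1+\bar\gamma\bar\psi_2$ is such a function for every $\gamma\in\mathbb C$.

For a solution of the homogeneous version of (\ref{linear}), all these functions vanish at infinity. By (\ref{similar}) they vanish identically, so $\psi_1=0$. The operator $\cC Q\bar\cC\bar Q$ is compact by the Arzel\`a--Ascoli theorem, and invertibility follows.

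For the solution of (\ref{linear}) we have $\Psi(\infty)=\gamma$. So $\Psi$ has no zeros when $\gamma\ne0$, which means that $|\psi_1|\ne|\psi_2|$ everywhere. Since $\Delta(\infty)=1$, we get $\Delta>0$.

The real linear map $\gamma\mapsto\Psi(z)$ has determinant $\Delta(z)$. We can therefore choose solutions with $\Psi_1(0)=1$ and $\Psi_2(0)=i$, and then
\[
\frac{\Delta}{\Delta(0)}={\rm Im}(\bar\Psi_1\Psi_2)=|\Psi_1\Psi_2|\sin\vartheta,\qquad\vartheta=\arg\frac{\Psi_2}{\Psi_1}\in(0,\pi),\qquad\vartheta(0)=\frac\pi2 .
\]
On the disc $D=\{|z|<10\ell\}$ write $\Psi_j=e^{h_j+\beta_j}$, where $\beta_j=\cC(1_DQ\bar\Psi_j/\Psi_j)$ and $h_j$ is holomorphic. We have $|\beta_j|\le20\ell\sqrt\lambda\le\frac1{20}$.

With a suitable choice of branches, ${\rm Im}(h_2-h_1)$ differs from $\vartheta$ by at most $0.1$, and hence from $\pi/2$ by at most $1.7$. This function is harmonic. By the Poisson formula, on $|z|\le\ell$ it differs from its value at $0$ by at most $\frac29\cdot1.7<0.4$. So on this smaller disc $|\vartheta-\pi/2|<0.6$, and
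\[
\Delta/\Delta(0)\ge\tfrac12e^{-1/10}\,|e^{h_1+h_2}| .
\]
The last factor is subharmonic, and its value at $0$ is at least $e^{-1/10}$. Since $\frac12e^{-1/5}>\frac13$, we obtain (\ref{submean}).\qed

\paragraph{Proof of Lemma~\ref{sato}.}
Suppose that $f\in L^2(\mu)$ is annihilated by $1+\lambda Uk\bar Uk^*$. Then $f$ is bounded by (\ref{conv}), and $p=g^{1/2}\bar Uf$ satisfies $p=\cC\bar Q\bar\cC Qp$. By Lemma~\ref{vekua}, applied to $\bar Q$, we have $p=0$. So $\tau\ne0$ for all $\lambda\ge0$. The symmetry $a\leftrightarrow b$ shows that $\tau$ is real, and $\tau=1$ at $\lambda=0$. Hence $\tau>0$.

Both sides of each identity (\ref{BA}) are real analytic in $\lambda\ge0$, by (\ref{general}) and Lemma~\ref{vekua}. It suffices to compare their Taylor series at $0$. Up to terms independent of $U$,
\begin{equation}\label{cycles}
\log\tau=-\sum_{n\ge1}\frac1n\int\prod_{i\in\mathbb Z/n}\frac{Q(a_i)\,\bar Q(b_i)\,dm(a_i)\,dm(b_i)}{(b_i-a_i)(\bar a_i-\bar b_{i+1})}.
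\end{equation}
The integrals with $n\ge2$ converge absolutely. For $n=1$ one restricts to $d>\epsilon$, subtracts the value at $U=1$ and lets $\epsilon\to0$. Formally, (\ref{cycles}) is the expansion of
\[
\log\det(1-\mathcal A),\qquad\mathcal A=\begin{pmatrix}0&\cC Q\\\bar\cC\bar Q&0\end{pmatrix}.
\]

Inserting $\omega(\infty)/\omega(x)$ multiplies the integrand by $\prod\frac{x-b_i}{x-a_i}$, and
\[
\frac{x-b}{x-a}\cdot\frac1{b-a}=\frac1{b-a}-\frac1{x-a}.
\]
So $\cC f$ is replaced by $\cC f-(\cC f)(x)$, a perturbation of rank one. Inserting $\bar\omega(x)/\bar\omega(\infty)$ changes $\bar\cC$ in the same way.

Every term of (\ref{cycles}) that contains a rank one factor splits into open chains. These converge absolutely, also for $n=1$, because $\sup_z\int g(a)|z-a|^{-1}dm(a)<\infty$. The usual formula for a finite rank perturbation of a determinant therefore holds term by term. For the first insertion it multiplies $\tau$ by $((1-\cC Q\bar\cC\bar Q)^{-1}1)(x)=\psi_1(x)$. For the two insertions together it multiplies $\tau$ by
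\[
\det\Big[(1-\mathcal A)^{-1}\begin{pmatrix}1&0\\0&1\end{pmatrix}\Big](x)
=\det\begin{pmatrix}\psi_1(x)&\bar\psi_2(x)\\\psi_2(x)&\bar\psi_1(x)\end{pmatrix}=\Delta(x).
\]
This proves (\ref{BA}).

For (\ref{dtau}), note that $\partial_\zeta\log(U(a)/U(b))=\alpha_0(b-a)$ at $\zeta=0$. This cancels one denominator in (\ref{cycles}) and opens the cycle. The resulting integrals converge absolutely, and by rotation invariance the bounds are uniform in $x_0$. By Fubini's theorem they are the distributional derivatives of the terms of (\ref{cycles}). For small $\lambda$ we can sum them:
\[
\partial_\zeta\log\tau=-\alpha_0\sum_{n\ge1}\int Q\,\bar\cC\bar Q\,(\cC Q\bar\cC\bar Q)^{n-1}1\,dm=-\alpha_0\int Q\psi_2\,dm .
\]
The operator $\cC Q\bar\cC\bar Q$ depends continuously in norm on the points $x_j$ and on the rotation used, and $1-\cC Q\bar\cC\bar Q$ is always invertible. So both sides of (\ref{dtau}), integrated against a test function of $x_0$, are real analytic in $\lambda\ge0$. The identity therefore holds for all $\lambda$.\qed

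\end{document}
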